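\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\thh}{\mathrm{THH}}
\newcommand{\tc}{\mathrm{TC}}
\newcommand{\tp}{\mathrm{TP}}
\newcommand{\can}{\mathrm{can}}

\title[Algebraic $K$-theory of $\thh(\fp)$]{A short calculation of the algebraic $K$-theory of $\thh(\fp)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a perfect field of characteristic $p$. Bayındır and Moulinos showed that the relative $K$-groups of the ring spectrum $\thh(k)$ are the big Witt vectors $\W_r(k)$ in degree $2r+1$ and vanish in even degrees. In this note we give a short proof. In each degree and each weight, either the canonical map or the Frobenius is bijective for reasons of dimension. Cancelling these bijections leaves only the weights $r/p<m\leq r$, and one Gysin sequence evaluates them. The same argument treats the free $E_1$-algebra over $k$ on a generator of any positive even degree.
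\end{abstract}

\maketitle

\section{Introduction}

The cyclotomic trace turns many questions about algebraic $K$-theory into questions about topological cyclic homology. Following Nikolaus and Scholze, the latter is the equalizer of two maps, the canonical map and the Frobenius. Over a perfect field $k$ of characteristic $p$, calculations with this equalizer rest on B\"okstedt's theorem that $\thh_*(k)$ is polynomial on a class of degree $2$.

The ring spectrum $\thh(k)$ has $K$-groups of its own. It is connective with $\pi_0=k$, so the following theorem applies to it.

\begin{thm}[{Dundas--Goodwillie--McCarthy \cite[Theorem 7.0.0.2]{DGM}}]\label{thm dgm}
If a map $A\to A'$ of connective $E_1$-rings is surjective on $\pi_0$ with nilpotent kernel, then the trace identifies the fiber of $K(A)\to K(A')$ with the fiber of $\tc(A)\to\tc(A')$.
\end{thm}

Write $K(\thh(k),k)$ for the fiber of $K(\thh(k))\to K(k)$. Our purpose is to give a simpler proof of the following result.

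\begin{thm}[{Bayındır--Moulinos \cite[Theorem 1.2]{BM}}]\label{thm main}
Let $k$ be a perfect field of characteristic $p>0$. For every integer $r$,
\[
K_{2r+1}(\thh(k),k)\cong\W_r(k)\qquad\text{and}\qquad K_{2r}(\thh(k),k)=0 .
\]
\end{thm}

As an $E_1$-algebra over $k$, the ring $\thh(k)$ is free on a class of degree $2$. Its topological Hochschild homology therefore splits by weight, and the summand of weight $m\geq1$ is $\thh(k)$ smashed with a space having two cells, in dimensions $2m$ and $2m+1$. The bottom cell shows that the canonical map is bijective in degrees $q\leq 2m$. The top cell shows that the Frobenius is bijective in degrees $q>2m$. These two ranges are complementary, and they suffice to solve the equalizer before any group has been computed. Only the weights $r/p<m\leq r$ survive in degree $2r+1$, and a Gysin sequence then gives
\[
K_{2r+1}(\thh(k),k)\cong\prod_{r/p<m\leq r}W(k)/pm .
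\]
The right hand side is the $p$-typical decomposition of $\W_r(k)$.

We know of two earlier routes to Theorem \ref{thm main}. The proof in \cite{BM} adapts the method of Speirs \cite{Sp1}. It analyzes the Frobenius using the Segal conjecture, finds the differentials in the Tate spectral sequence by induction on the $p$-adic valuation of the weight, and then resolves extension problems. It also uses an $E_2$-description of $\thh(k)$, which its authors point out can be avoided. The second route is due to Land and Tamme \cite[Theorem E]{LT}. Their motivic pullback square reduces the theorem to the $K$-theory of $k[x,y]/(xy)$, which was computed by Hesselholt \cite{H07} and again by Speirs \cite{Sp2}.

The proof below is closest to the calculation of Hesselholt and Nikolaus for cuspidal curves \cite{HN}, and its tools are not new. Weight decompositions of this kind are due to Hesselholt and Madsen \cite{HM}. The cell argument for the Frobenius is that of \cite[Section 4]{Sp1} and \cite[Lemma 2]{HN}, and we follow \cite{HN} in using the $\Z$-linear structure of $\thh(k)$. In \cite{BM,HN,Sp1}, one first determines $\tc^-$ and $\tp$ in every weight and degree, and the two ranges enter afterwards, in a snake lemma along each chain $m,pm,p^2m,\dots$. The simplification here is to cancel first. No nonzero group $\tp_q$ then has to be determined, nor any group $\tc^-_q$ of weight $m\geq q/2$. Beyond standard facts about the field $k$ itself, no spectral sequence, induction on valuations or extension problem remains. Neither the Segal conjecture for the sphere nor the comparison with the coordinate axes is needed.

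\subsection{Perspectives}
The degree of the generator enters the argument only through the dimensions of the two cells. Let $k[x_{2d}]$ be the free $E_1$ $Hk$-algebra on a class of degree $2d>0$. The same proof gives
\begin{equation}\label{eq general degree}
K_{2r+1}(k[x_{2d}],k)\cong\W_{\lfloor r/d\rfloor}(k),\qquad K_{2r}(k[x_{2d}],k)=0,
\end{equation}
see Remark \ref{rem general degree}. For $p\nmid d$, Angelini-Knoll and Bayındır \cite[Section 2]{AKB} compute these groups from the case $d=1$ by adjoining roots. They expect the general case to be covered by forthcoming work of Bayındır, Land, Speirs and Tamme.

\medskip
\textbf{Outline:} Section \ref{sec input} states the general results that we quote. Section \ref{sec weights} identifies the weight summands and establishes the two ranges. Section \ref{sec calculation} carries out the cancellation and proves Theorem \ref{thm main}.

\textbf{Conventions:} The circle group is $\T$, and $\C(j)$ is its one-dimensional complex representation with character $z\mapsto z^j$. Group actions on spectra are Borel actions, and $\T/C_p$ is identified with $\T$ in the usual way. We write $W(k)$ for the $p$-typical Witt vectors and $\W_r(k)$ for the big Witt vectors on $\{1,\dots,r\}$, with $\W_r(k)=0$ for $r\leq0$.

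\section{Input from trace methods}\label{sec input}

This section recalls the formula for $\tc$, the structure of $\thh(k)$, and the description of $\thh$ for monoid algebras.

\subsection{The Nikolaus--Scholze formula}
Let $Y$ be a connective spectrum with $\T$-action whose homotopy groups are killed by $p$. Then $Y^{h\T}$ is $p$-complete, being a limit of $p$-complete spectra. So is $Y_{h\T}$, since each of its homotopy groups is killed by a power of $p$. Hence \cite[Corollary I.4.3 and Lemma II.4.2]{NS} give a fiber sequence
\begin{equation}\label{eq norm}
\Sigma Y_{h\T}\longrightarrow Y^{h\T}\xrightarrow{\ \can\ }(Y^{tC_p})^{h\T}.
\end{equation}
We have $Y^{tC_\ell}\simeq0$ for all primes $\ell\neq p$. If $Y$ is cyclotomic with Frobenius $\varphi\colon Y\to Y^{tC_p}$, the formula of \cite[Corollary 1.5]{NS} therefore reads
\begin{equation}\label{eq tc}
\tc(Y)\simeq\operatorname{fib}\bigl(\varphi^{h\T}-\can\colon Y^{h\T}\to(Y^{tC_p})^{h\T}\bigr).
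\end{equation}

\subsection{Perfect fields}
Parts (a) and (b) below are \cite[Theorem 6.1 and Proposition 6.2]{BMS}. Part (c) comes from \cite[Corollary IV.4.10]{NS} and the map $\thh(\fp)\to\thh(k)$.

\begin{thm}\label{thm field}
Let $k$ be a perfect field of characteristic $p$.
\begin{enumerate}
\item[(a)] With $|u|=2$ and $|v|=-2$, we have
\[
\thh_*(k)=k[u],\qquad \tc^-_*(k)=\pi_*\thh(k)^{h\T}=W(k)[u,v]/(uv-p).
\]
\item[(b)] The Frobenius $\thh(k)\to\thh(k)^{tC_p}$ is bijective on $\pi_i$ for $i\geq0$.
\item[(c)] There is a $\T$-equivariant map of $E_\infty$-rings $H\Z\to\thh(k)$, where $\T$ acts trivially on $H\Z$.
\end{enumerate}
\end{thm}

\subsection{Pointed monoids}
Let $\Pi$ be a monoid in pointed CW complexes under smash product, whose unit $S^0\to\Pi$ is the inclusion of a subcomplex. Let $B$ be the realization of its cyclic bar construction $[n]\mapsto\Pi^{\wedge(n+1)}$. Repeating a simplex $p$ times defines, through edgewise subdivision, an equivariant homeomorphism $\Delta\colon B\to B^{C_p}$, see \cite[Section 7.1]{HM}. For a pointed $\T$-space $Y$, the assembly map and the inclusion of the fixed points give a natural equivariant map
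\[
\alpha_Y\colon\thh(k)^{tC_p}\wedge Y^{C_p}\to(\thh(k)\wedge Y^{C_p})^{tC_p}\to(\thh(k)\wedge Y)^{tC_p}.
\]

\begin{thm}[{\cite[Theorem 7.1]{HM}}]\label{thm monoid}
There is a natural equivalence of cyclotomic spectra $\thh(Hk\wedge\Pi)\simeq\thh(k)\wedge B$, where the Frobenius on the right is $\alpha_B\circ(\varphi\wedge\Delta)$.
\end{thm}

We have stated this in the language of \cite{NS}. For the translation, see \cite[Section III.6]{NS} and \cite[Section 4]{Sp1}.

\section{The weight decomposition of $\thh(\thh(k))$}\label{sec weights}

From now on, $\Pi=\bigvee_{m\geq0}(S^2)^{\wedge m}$ is the free pointed monoid on $S^2$. Then $Hk\wedge\Pi$ is the free $E_1$ $Hk$-algebra on a class of degree $2$. Sending this class to $u$ defines a map of $E_1$ $Hk$-algebras
\[
Hk\wedge\Pi\longrightarrow\thh(k),
\]
which is an equivalence by Theorem \ref{thm field}(a). Under this equivalence, the truncation to $Hk$ is induced by the projection $\Pi\to S^0$.

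The cyclic structure maps preserve the total number of factors $S^2$, which we call the weight. Thus $B=\bigvee_{m\geq0}B(m)$ with $B(0)=S^0$. The homeomorphism $\Delta$ multiplies weights by $p$, so
\begin{equation}\label{eq fixed points}
\Delta\colon B(m)\xrightarrow{\ \cong\ }B(pm)^{C_p},\qquad\text{and}\qquad B(m)^{C_p}=*\quad\text{if }p\nmid m.
\end{equation}

\subsection{The homotopy type of the summands}
Put $V_m=\C(1)\oplus\dots\oplus\C(m)$. The next lemma is a form of Cohen's splitting of the free loop space of a suspension \cite{Co}. We prove it by the method of \cite[Section 7.2]{HM}.

\begin{lem}\label{lem cells}
For $m\geq1$, there is a pointed $\T$-homotopy equivalence
\[
B(m)\simeq(\T/C_m)_+\wedge S^{V_m}.
\]
In particular, $B(m)$ has the $C_p$-homotopy type of a finite $C_p$-CW complex. Nonequivariantly it is equivalent to $S^1_+\wedge S^{2m}$, with cells in dimensions $2m$ and $2m+1$.
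\end{lem}

\begin{proof}
In simplicial degree $n$, the cyclic space $B_\bullet(m)$ is a wedge of copies of $(S^2)^{\wedge m}$ indexed by the tuples $(m_0,\dots,m_n)$ of nonnegative integers with sum $m$. Let $\Lambda[m-1]$ be the cyclic set represented by $[m-1]$. By Yoneda's lemma, the summand $(1,\dots,1)$ in degree $m-1$ determines a map of pointed cyclic spaces
\[
\Lambda[m-1]_+\wedge_{C_m}(S^2)^{\wedge m}\longrightarrow B_\bullet(m),
\]
where $C_m$ permutes the smash factors cyclically. An $n$-simplex of $\Lambda[m-1]$ is a way of cutting one of the $m$ rotations of the word $x_1\cdots x_m$ into $n+1$ consecutive, possibly empty, blocks. The group $C_m$ acts freely by relabelling the letters, and the orbits are indexed by the block lengths $(m_0,\dots,m_n)$. So the map is a homeomorphism in each degree.

The realization of $\Lambda[m-1]$ is $\T\times\Delta^{m-1}$. Here $\T$ acts on the first factor, and $C_m$ acts by translating $\T$ and cyclically permuting the vertices \cite[Section 7.2]{HM}. Contracting the simplex to its barycenter gives $B(m)\simeq\T_+\wedge_{C_m}(S^2)^{\wedge m}$. Finally, $(S^2)^{\wedge m}$ is the one-point compactification of the complex regular representation of $C_m$. This representation is the restriction of $V_m$, and $\T_+\wedge_{C_m}S^{V_m}\cong(\T/C_m)_+\wedge S^{V_m}$.
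\end{proof}

\subsection{The canonical map and the Frobenius on the summands}
For $m\geq1$, put
\[
X(m)=\thh(k)\wedge B(m),\qquad\tc^-(m)=X(m)^{h\T},\qquad\tp(m)=(X(m)^{tC_p})^{h\T},
\]
and let $X=\bigvee_{m\geq1}X(m)$. Theorems \ref{thm dgm} and \ref{thm monoid} give $K(\thh(k),k)\simeq\tc(X)$. By \eqref{eq fixed points} and the naturality of $\alpha$, the Frobenius of $X$ restricts to the maps
\[
\varphi_m=\alpha_{B(pm)}\circ(\varphi\wedge\Delta)\colon X(m)\longrightarrow X(pm)^{tC_p}.
\]

The spectrum $X(m)$ has no homotopy below degree $2m$, and the same holds for $X(m)_{hC_p}$. The wedges of these spectra over $m$ are therefore also products. It follows that $X\simeq\prod X(m)$ and $X^{tC_p}\simeq\prod X(m)^{tC_p}$. Now \eqref{eq tc} gives a long exact sequence
\begin{equation}\label{eq les}
\cdots\to K_q(\thh(k),k)\to\prod_{m\geq1}\tc^-_q(m)\xrightarrow{\ D\ }\prod_{n\geq1}\tp_q(n)\to\cdots
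\end{equation}
in which
\[
(Da)_n=\varphi(a_{n/p})-\can(a_n).
\]
Here $\varphi$ denotes the map induced by $\varphi_{n/p}$, and the first term is omitted if $p\nmid n$. The following lemma is all that we need to know about $D$.

\begin{lem}\label{lem ranges}
Let $m\geq1$ and $q\in\Z$.
\begin{enumerate}
\item If $q\leq2m$, then $\can\colon\tc^-_q(m)\to\tp_q(m)$ is bijective.
\item If $q>2m$, then $\varphi\colon\tc^-_q(m)\to\tp_q(pm)$ is bijective.
\item If $p\nmid m$, then $\tp(m)\simeq0$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq norm}, the fiber of $\can$ is $\Sigma X(m)_{h\T}$, which has no homotopy below degree $2m+1$. This proves (1).

The underlying map of $\alpha_Y$ is defined for every pointed $C_p$-space $Y$, and its source and target take cell attachments to cofiber sequences. For $Y=S^0$ it is the identity, and for $Y=(C_p)_+$ both sides vanish. Hence $\alpha_Y$ is an equivalence for every finite pointed $C_p$-CW complex $Y$. By Lemma \ref{lem cells}, this applies to every $B(m)$. Together with \eqref{eq fixed points}, it proves (3).

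It also shows that the fiber of $\varphi_m$ is $F\wedge B(m)$, where $F$ is the fiber of the Frobenius of $\thh(k)$. Since $\thh(k)$ is connective, Theorem \ref{thm field}(b) implies that $F$ has no homotopy above degree $-2$. The cells of $B(m)$ have dimension at most $2m+1$, so $F\wedge B(m)$ has no homotopy above degree $2m-1$. Homotopy fixed points preserve this bound, and (2) follows.
\end{proof}

\section{Calculation of $K_*(\thh(k),k)$}\label{sec calculation}

We first use Lemma \ref{lem ranges} to cancel all but finitely many terms of \eqref{eq les}. We then evaluate the remaining terms.

\begin{prop}\label{prop cancel}
Let $q=2r+1$ or $q=2r+2$. Then
\[
K_q(\thh(k),k)\cong\prod_{r/p<m\leq r}\tc^-_q(m).
\]
\end{prop}

\begin{proof}
Note that $q>2m$ exactly when $m\leq r$. Choose any $b\in\prod_n\tp_q(n)$ and any elements $a_m\in\tc^-_q(m)$ for $r/p<m\leq r$. We claim that there is exactly one choice of the other $a_m$ that solves the equations
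\[
\varphi(a_{n/p})-\can(a_n)=b_n\qquad(n\geq1).
\]

Take the equations with $n\leq r$ in decreasing order. If $p\nmid n$, the equation is vacuous by Lemma \ref{lem ranges}(3). If $p\mid n$, it determines $a_{n/p}$ uniquely from $a_n$ by Lemma \ref{lem ranges}(2). At that point $a_n$ is known, either because $n>r/p$ or from the equation with index $pn$. This determines each $a_m$ with $m\leq r/p$ exactly once.

Now take the equations with $n>r$ in increasing order. Each one determines $a_n$ uniquely from the earlier terms, by Lemma \ref{lem ranges}(1). This proves the claim.

Thus $D$ is surjective in every degree, and its kernel projects isomorphically onto the stated product. The proposition follows from \eqref{eq les}.
\end{proof}

\begin{lem}\label{lem gysin}
Let $q>2m$. Then $\tc^-_q(m)\cong W(k)/pm$ if $q$ is odd, and $\tc^-_q(m)=0$ if $q$ is even.
\end{lem}

\begin{proof}
The orbit $\T/C_m$ is the unit circle of $\C(m)$. Lemma \ref{lem cells} therefore gives a cofiber sequence
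\[
B(m)\longrightarrow S^{V_m}\longrightarrow S^{V_m\oplus\C(m)}.
\]
After smashing with $H\Z$, the Thom isomorphism identifies the second map, equivariantly and $H\Z$-linearly, with the map $\Sigma^{2m}H\Z\to\Sigma^{2m+2}H\Z$ given by the Euler class of $\C(m)$. This class is $me$, where $e\in H^2(B\T;\Z)$ is the Euler class of $\C(1)$. Extend scalars along the map of Theorem \ref{thm field}(c) and take homotopy fixed points. The result is a fiber sequence
\[
\tc^-(m)\longrightarrow\Sigma^{2m}\tc^-(k)\xrightarrow{\ me\ }\Sigma^{2m+2}\tc^-(k).
\]

The image of $e$ in $\tc^-_{-2}(k)=W(k)v$ is not divisible by $p$, because the truncation $\thh(k)\to Hk$ carries it to a nonzero element of $H^2(B\T;k)$. So it is a unit multiple of $v$. Since $vu^{j+1}=pu^j$, in each even degree $\geq2m+2$ the map $me$ is, up to a unit, the injection $pm\colon W(k)\to W(k)$. Its source and target vanish in odd degrees. The long exact sequence now gives the lemma.
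\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
By Proposition \ref{prop cancel} and Lemma \ref{lem gysin}, the even groups vanish and
\[
K_{2r+1}(\thh(k),k)\cong\prod_{r/p<m\leq r}W(k)/pm .
\]
For $1\leq j\leq r$ prime to $p$, let $s=s(j)$ be defined by $p^{s-1}j\leq r<p^sj$. The assignment $j\mapsto m=p^{s-1}j$ is a bijection onto the integers with $r/p<m\leq r$. As $k$ is perfect, $W(k)/pm=W(k)/p^s=W_s(k)$. The product is therefore $\prod_jW_{s(j)}(k)$, which is isomorphic to $\W_r(k)$ by the $p$-typical decomposition of the big Witt vectors \cite[Proposition 1.10 and Example 1.11]{H15}.
\end{proof}

\begin{rem}\label{rem general degree}
To prove \eqref{eq general degree}, replace $S^2$ by $S^{2d}$ in the definition of $\Pi$. Lemma \ref{lem cells} then holds with $V_m^{\oplus d}$ in place of $V_m$, and Lemmas \ref{lem ranges} and \ref{lem gysin} hold with $2dm$ in place of $2m$. For $q=2r+1$ or $2r+2$, we have $q>2dm$ exactly when $m\leq\lfloor r/d\rfloor$. So the last two steps, the cancellation and the identification of the product, apply with the cut-off $\lfloor r/d\rfloor$ in place of $r$.
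\end{rem}

\end{document}
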